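# Vogan's conjecture for graded affine Hecke algebras by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch, Ciubotaru and Trapa proved that any irreducible constituent of the Dirac cohomology of a graded affine Hecke algebra module determines the central character of the module. We give a short elementary proof. It compares two modules directly and uses neither an associated graded algebra nor the Koszul complex. We also derive the formula for the square of the Dirac operator in a few lines.

## 1. Statement and background

### Notation

Let $R$ be a reduced root system spanning a Euclidean space $V_0$ of dimension $n\ge1$. Fix positive roots, and let $W$ be the reflection group. Extend the inner product bilinearly to $V=V_0\otimes\mathbb C$, and use it to identify $V$ with its dual. Let $v_1,\dots,v_n$ be an orthonormal basis of $V_0$, and let $c:R\to\mathbb C$ be $W$-invariant.

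The graded affine Hecke algebra $\mathbb H$ is generated by $A=\operatorname{Sym}(V)$ and the group algebra $\bigoplus_w\mathbb Ct_w$ of $W$, subject to
$$
v\,t_{s_\alpha}-t_{s_\alpha}\,s_\alpha(v)=c_\alpha\langle\alpha,v\rangle
\qquad(v\in V,\ \alpha\text{ simple}). \tag{1}
$$
One has $\mathbb H=\bigoplus_w t_wA$, and the center of $\mathbb H$ is $A^W$ [L1, §4]. A module has *central character* $\chi_\nu$, for $\nu\in V$, if every $z\in A^W$ acts by the scalar $z(\nu)$. Modules need not be irreducible or finite-dimensional.

Let $C$ be the Clifford algebra of $V$, with $v^2=-\langle v,v\rangle$. Fix a spin module, that is, a simple $C$-module $(\gamma,S)$. The elements $\tilde s_\alpha=\alpha/|\alpha|$ of $C$ generate a double cover $\widetilde W\to W$, written $\tilde w\mapsto w$. For an $\mathbb H$-module $X$, the group $\widetilde W$ acts on $X\otimes S$ through $\rho(\tilde w)=t_w\otimes\tilde w$. We omit $\rho$ when writing this action.

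The Dirac element is
$$
D=\sum_i\tilde v_i\otimes v_i\in\mathbb H\otimes C,
\qquad
\tilde v=v-\tfrac12\sum_{\beta>0}c_\beta\langle\beta,v\rangle\,t_{s_\beta}.
$$
It acts on $X\otimes S$, and the *Dirac cohomology* of $X$ is
$$
H^D(X)=\ker D/(\ker D\cap\operatorname{im}D).
$$
This is a representation of $\widetilde W$, by Lemma 1 below.

### The theorems

**Theorem A.** *Let $R$ and $c$ be arbitrary, and let $X$ and $Y$ be $\mathbb H$-modules with central characters. If $H^D(X)$ and $H^D(Y)$ contain a common irreducible representation of $\widetilde W$, then the two central characters are equal.*

For crystallographic $R$, let $\mathfrak g$ be the semisimple Lie algebra with Cartan subalgebra $V$ and set of coroots $R$. For nilpotent $e\in\mathfrak g$, put $\nu_e=h/2$, where $h\in V$ is conjugate to the neutral element of an $\mathfrak{sl}_2$-triple for $e$. Ciubotaru [C1] attaches a nilpotent orbit $\Psi(U)$ to every irreducible representation $U$ of $\widetilde W$ that is genuine, meaning that $-1$ acts by $-1$. We recall its properties in §4.

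**Theorem B** (the main theorem of [BCT], Theorem 4.8). *Let $R$ be crystallographic and $c\equiv1$. Let $X$ be an $\mathbb H$-module with central character $\chi_\nu$. If an irreducible representation $U$ of $\widetilde W$ occurs in $H^D(X)$ and $e\in\Psi(U)$, then $\chi_\nu=\chi_{\nu_e}$.*

### Previous proofs

Vogan's conjecture for real groups was proved by Huang and Pandžić [HP]. Barbasch, Ciubotaru and Trapa [BCT] adapted their method to show that each $z\in A^W$ satisfies
$$
z\otimes1\in\rho(\zeta(z))+D(\mathbb H\otimes C)+(\mathbb H\otimes C)D \tag{2}
$$
for some central $\zeta(z)\in\mathbb C[\widetilde W]$. This implies Theorem A. Theorem B then follows by comparison with a tempered module.

The method was refined in [COT, §3.3] and extended to other algebras in [Ch1, C2, F]. The simplest version I know is Ciubotaru's [C2, §§2–3]. It has five stages:

1. Compute $D^2$ from the commutators $[\tilde v,\tilde v']$.
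2. Show that the supercommutator with $D$ is a differential on the invariants and sign-invariants of $\mathbb H\otimes C$.
3. Pass to the associated graded algebra and reduce to a Koszul complex.
4. Use Koszul exactness and take invariants.
5. Lift the result through the filtration to obtain (2), and apply (2) to modules.

### What is new

The theorems are known, and the contribution here is the proof. Stage 1 becomes the squaring of a sum of two anticommuting elements (§2). Stages 2–5 are replaced by a single induction, whose ingredients are Sylvester's equation $ab-ba=f$, an induced module, and Maschke's theorem (§3). The auxiliary identity (2) is neither used nor reproved.

No result of [BCT] or [HP] is assumed. The passage from Theorem A to Theorem B (§4) follows [BCT] and uses the same two outside inputs: the properties of $\Psi$ and the existence of tempered modules.

## 2. The Dirac element

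Put
$$
D_0=\sum_i v_i\otimes v_i,\qquad
r_\alpha=t_{s_\alpha}\otimes\alpha=|\alpha|\,\rho(\tilde s_\alpha),\qquad
\tau=\tfrac12\sum_{\beta>0}c_\beta r_\beta .
$$
Since $\sum_i\langle\beta,v_i\rangle v_i=\beta$, we have
$$
D=D_0-\tau .
$$
The whole proof rests on this splitting: $D$ behaves well with respect to $\widetilde W$, while $D_0$ commutes with $A\otimes1$. Define
$$
\Omega=\sum_iv_i^2\in A^W,\qquad
\Omega_{\widetilde W}=-\tfrac14\sum_{\substack{\alpha,\beta>0\\ s_\alpha\beta<0}}
c_\alpha c_\beta|\alpha||\beta|\,\tilde s_\alpha\tilde s_\beta\in\mathbb C[\widetilde W].
$$
The following identities are due to [BCT].

**Lemma 1.** *We have $\rho(\tilde w)D=\operatorname{sgn}(w)D\rho(\tilde w)$ and $D^2=-\Omega\otimes1+\rho(\Omega_{\widetilde W})$.*

*Proof.* The Clifford relations give $r_\alpha^2=-|\alpha|^2$ and
$$
r_\alpha r_\beta r_\alpha^{-1}=-r_{s_\alpha\beta}=r_{-s_\alpha\beta}.
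$$
For $\alpha>0$, split the sum defining $\tau$ as $\tau_\alpha^++\tau_\alpha^-$, according to the sign of $s_\alpha\beta$. The map $s_\alpha$ permutes the roots in the first part, and $-s_\alpha$ permutes those in the second. So $r_\alpha$ anticommutes with $\tau_\alpha^+$ and commutes with $\tau_\alpha^-$. Hence
$$
r_\alpha\tau+\tau r_\alpha=2r_\alpha\tau_\alpha^- . \tag{3}
$$

Let $\alpha$ be simple. Then $\tau_\alpha^-=\frac12c_\alpha r_\alpha$, so (3) equals $-c_\alpha|\alpha|^2$. As $D_0$ is independent of the orthonormal basis, we may take $v_1=\alpha/|\alpha|$. By (1), $r_\alpha$ anticommutes with $v_i\otimes v_i$ for $i>1$, and
$$
r_\alpha D_0+D_0r_\alpha=(t_{s_\alpha}v_1+v_1t_{s_\alpha})\otimes\alpha v_1=-c_\alpha|\alpha|^2 .
$$
Thus $r_\alpha$ anticommutes with $D=D_0-\tau$. The $\tilde s_\alpha$ with $\alpha$ simple generate $\widetilde W$, which proves the first identity.

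In particular $D$ anticommutes with $\tau$. Since $A$ is commutative,
$$
-\Omega\otimes1=D_0^2=(D+\tau)^2=D^2+\tau^2 .
$$
Multiplying (3) by $c_\alpha/4$ and summing over $\alpha>0$ gives $\tau^2=-\rho(\Omega_{\widetilde W})$. ∎

## 3. Proof of Theorem A

### Counting Clifford factors

Let $\eta=\gamma(v_1\cdots v_n)$. If $n$ is odd, $\eta$ is a nonzero scalar, and we put $L=\gamma(V)$. If $n$ is even, $\eta$ anticommutes with $\gamma(V)$ and $\eta^2=\pm1$, and we put $L=\gamma(V)+\mathbb C\eta$.

Let $L^k\subset\operatorname{End}S$ be the span of the products of $k$ elements of $L$, with $L^0=\mathbb C$ and $L^{-1}=0$. These spaces have three properties.

* **(a)** *If $\ell\in L^k$, $k\ge0$, and $v\in V$, then $\gamma(v)\ell-(-1)^k\ell\gamma(v)\in L^{k-1}$.* Move $\gamma(v)$ past one factor at a time. Its anticommutator with each element of $L$ is a scalar.
* **(b)** *Conjugation by $\widetilde W$ preserves $L^k$.* Each $\tilde s_\alpha$ normalizes $\gamma(V)$ and $\mathbb C\eta$.
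* **(c)** *$L^{2n}=\operatorname{End}S$.* Since $S$ is simple, the products of distinct $\gamma(v_i)$ span $\operatorname{End}S$. A product of odd length can be given even length at most $2n$ by appending the nonzero scalar $\gamma(v_1)\cdots\gamma(v_n)$ if $n$ is odd, or $\gamma(v_1)\cdots\gamma(v_n)\eta$ if $n$ is even. Then pad with $\gamma(v_1)^2=-1$.

For $\mathbb H$-modules $X$ and $Y$, identify $\operatorname{Hom}(X\otimes S,Y\otimes S)$ with $\operatorname{Hom}(X,Y)\otimes\operatorname{End}S$, where $\operatorname{Hom}$ denotes linear maps. Call $f$ a **$k$-map** if
$$
f\in\operatorname{Hom}(X,Y)\otimes L^k
\quad\text{and}\quad
\tilde wf=\operatorname{sgn}(w)^kf\tilde w\ \text{ for all }\tilde w\in\widetilde W .
$$
A $k$-map satisfies $\tau f=(-1)^kf\tau$, and therefore
$$
Df-(-1)^kfD=D_0f-(-1)^kfD_0 . \tag{4}
$$
Call the $k$-map **closed** if (4) is zero.

### The induction

**Proposition 2.** *Let $X$ and $Y$ have central characters $\chi_\nu\ne\chi_\mu$. Then every closed $k$-map $f:X\otimes S\to Y\otimes S$ sends $\ker D$ into $\operatorname{im}D$.*

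*Proof.* We use induction on $k$, for all $X$ with central character $\chi_\nu$ at once. If $k=-1$, then $f=0$. Let $k\ge0$, and put $\epsilon=(-1)^k$.

**Step 1: solve $f=D_0g+\epsilon gD_0$, ignoring $\widetilde W$.**

The orbits $W\nu$ and $W\mu$ are disjoint. So for $v\in V$ outside finitely many hyperplanes, the polynomials
$$
\prod_{w\in W}\bigl(t-\langle\nu,wv\rangle\bigr)
\quad\text{and}\quad
\prod_{w\in W}\bigl(t-\langle\mu,wv\rangle\bigr)
$$
are coprime. Fix such a $v$. These polynomials annihilate the action of $v$ on $X$ and on $Y$ respectively, because $\prod_w(t-wv)$ has coefficients in $A^W$ and vanishes at $t=v$.

Thus $T\mapsto vT$ and $T\mapsto Tv$ are commuting operators on $\operatorname{Hom}(X,Y)$ annihilated by coprime polynomials. Their difference is invertible, since the commutative algebra they generate becomes zero modulo that difference.

Put $a=v\otimes1$ and $\theta=1\otimes v$, so that
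$$
D_0a=aD_0,\qquad D_0\theta+\theta D_0=-2a .
$$
By the invertibility just shown, there is $b\in\operatorname{Hom}(X,Y)\otimes L^k$ with $[a,b]=f$. Moreover
$$
[a,\,D_0b-\epsilon bD_0]=D_0f-\epsilon fD_0=0,
$$
so $D_0b=\epsilon bD_0$, again by invertibility. Set $g=-\frac12(\theta b-\epsilon b\theta)$. Then $g\in\operatorname{Hom}(X,Y)\otimes L^{k-1}$ by (a), and
$$
D_0g+\epsilon gD_0=-\tfrac12\,[D_0\theta+\theta D_0,\,b]=[a,b]=f. \tag{5}
$$

**Step 2: make $g$ equivariant by inducing.**

The module $\hat X=\mathbb H\otimes_AX=\bigoplus_wt_w\otimes X$ has central character $\chi_\nu$. Let $p:\hat X\to X$ be the action map, which is $\mathbb H$-linear. It has the $A$-linear section $j:x\mapsto1\otimes x$. We also write $p$ and $j$ for their tensor products with $\mathrm{id}_S$. Then $D_0j=jD_0$, and
$$
\hat X\otimes S=\bigoplus_{w\in W}\tilde w\,j(X\otimes S). \tag{6}
$$
Define $\hat g:\hat X\otimes S\to Y\otimes S$ by
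$$
\hat g\,\tilde w\,j=\operatorname{sgn}(w)^{k-1}\,\tilde w\,g .
$$
This does not depend on the lift $\tilde w$ of $w$. On the summand $(t_w\otimes X)\otimes S$, a term $T\otimes\ell$ of $g$ contributes $\pm\,t_wT\otimes\tilde w\ell\tilde w^{-1}$. So $\hat g$ is a $(k-1)$-map, by (b).

By (4), applied to $\hat g$, and by (5),
$$
(D\hat g+\epsilon\hat gD)\,j=(D_0\hat g+\epsilon\hat gD_0)\,j=D_0g+\epsilon gD_0=f=fp\,j .
$$
Both $D\hat g+\epsilon\hat gD$ and $fp$ commute with each $\tilde w$ up to the factor $\operatorname{sgn}(w)^k$. Hence (6) gives
$$
fp=D\hat g+\epsilon\hat gD\qquad\text{on all of }\hat X\otimes S. \tag{7}
$$

**Step 3: apply the induction hypothesis to the kernel of $p$.**

Let $X'=\ker(\hat X\to X)$, a module with central character $\chi_\nu$. By (7), the restriction of $\hat g$ to $X'\otimes S$ is a closed $(k-1)$-map.

Let $u\in X\otimes S$ satisfy $Du=0$. Choose a $\widetilde W$-stable complement $M$ to $X'\otimes S$ in $\hat X\otimes S$, and take $\hat u\in M$ with $p\hat u=u$. Both $D\hat u$ and $D^2\hat u$ are killed by $p$, so they lie in $X'\otimes S$. By Lemma 1, $D^2$ acts on $\hat X\otimes S$ as $-\langle\nu,\nu\rangle+\rho(\Omega_{\widetilde W})$, which preserves $M$. Therefore $D^2\hat u=0$.

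So $D\hat u$ lies in the kernel of $D$ on $X'\otimes S$. By induction, $\hat g(D\hat u)\in\operatorname{im}D$. Now (7) gives
$$
fu=D(\hat g\hat u)+\epsilon\,\hat g(D\hat u)\in\operatorname{im}D .\qquad\blacksquare
$$

### Conclusion

Suppose the irreducible representation $U$ occurs in both $H^D(X)$ and $H^D(Y)$. By Maschke's theorem there are copies $U_X\subset X\otimes S$ and $U_Y\subset Y\otimes S$ of $U$ that lie in $\ker D$ and meet $\operatorname{im}D$ trivially.

Project $X\otimes S$ onto $U_X$ along a $\widetilde W$-stable complement containing $\operatorname{im}D$, and compose with an isomorphism $U_X\to U_Y$. The resulting map $f:X\otimes S\to Y\otimes S$ commutes with $\widetilde W$ and satisfies $Df=0=fD$. By (c), it is a closed $2n$-map.

If the central characters were different, Proposition 2 would give $U_Y=f(U_X)\subset\operatorname{im}D$, a contradiction. This proves Theorem A. ∎

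## 4. Proof of Theorem B

Now let $R$ be crystallographic and $c\equiv1$. An $\mathbb H$-module is *unitary* if it has a positive definite Hermitian form for which the $t_w$ are unitary and the $\tilde v$, $v\in V_0$, are skew-adjoint. We use the following two published results.

**(I) The map $\Psi$** [C1, Theorem 1.0.1]. *Let $U$ be a genuine irreducible representation of $\widetilde W$, and let $e\in\Psi(U)$. Then $\Omega_{\widetilde W}$ acts on $U$ by $\langle\nu_e,\nu_e\rangle$. Moreover, $U$ occurs in $\sigma\otimes S'$ for some Springer representation $\sigma$ attached to $e$ and some spin module $S'$.*

Signs and scalings of $\Omega_{\widetilde W}$ vary in the literature. Ours is the normalization, as in [Ch3, §2.3], for which it acts on a spin module by $|\frac12\sum_{\alpha>0}\alpha|^2$. The scalar recorded in [C1] is $\langle h,h\rangle$, four times ours.

**(II) Tempered modules** [KL, L1, L2], with unitarity transferred from $p$-adic groups by [BM1, BM2]. *Every Springer representation attached to $e$ occurs in the restriction to $W$ of a unitary $\mathbb H$-module with central character $\chi_{\nu_e}$.*

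Neither result depends on Dirac cohomology. The first is a statement about finite groups, and it supplies the map needed to state Theorem B. The second predates the Dirac operator for $\mathbb H$.

*Proof of Theorem B.* The representation $U$ is genuine, since $-1\in\widetilde W$ acts by $-1$ on $X\otimes S$. By (I) and (II), $U$ occurs in $Y\otimes S'$ for some unitary module $Y$ with central character $\chi_{\nu_e}$.

We may assume that $S'=S$. Otherwise $S'\cong S\otimes\operatorname{sgn}$ as a representation of $\widetilde W$, and we twist $Y$ by the automorphism $v\mapsto-v$, $t_w\mapsto\operatorname{sgn}(w)t_w$ of $\mathbb H$. This automorphism sends $\tilde v$ to $-\tilde v$, so the twist is unitary. The twist has the same central character, because $h$ and $-h$ are conjugate under $SL_2$ and hence under $W$.

By Lemma 1 and (I), $D^2$ acts on a copy of $U$ in $Y\otimes S$ by
$$
-\langle\nu_e,\nu_e\rangle+\langle\nu_e,\nu_e\rangle=0 .
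$$
Give $S$ its usual positive definite Hermitian form, for which the $\gamma(v_i)$ are skew-adjoint. Then $D=\sum_i\tilde v_i\otimes v_i$ is self-adjoint on $Y\otimes S$. Hence $\ker D^2=\ker D$ and $\ker D\cap\operatorname{im}D=0$, so $U$ occurs in $H^D(Y)$.

Theorem A now gives $\chi_\nu=\chi_{\nu_e}$. ∎

Theorem A places no restriction on $R$ or $c$. The same deduction therefore applies whenever the analogues of (I) and (II) are available, in particular to the geometric unequal parameters of [BCT, Remark 5.10].

## 5. Sources of the ideas

Proposition 2 is modelled on Wigner's lemma, which says that modules with different central characters have no extensions (see [BW, Chapter I] and, for $\mathbb H$, [Ch2, Proposition 2.2]). The induction is the classical technique of dimension shifting. Equation (5) is a Clifford form of Cartan's homotopy formula. The passage from $u$ to $D\hat u$ is the usual connecting map in Dirac cohomology (see [Ch3, §2.6]).

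For real groups, Renard [R] used Dirac operators on $\operatorname{Hom}_{\widetilde K}(X\otimes S,Y\otimes S)$ to study the Euler–Poincaré pairing. I know of no earlier proof of Vogan's conjecture along these lines. None of the results cited in this section is assumed above.
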